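\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Packing a Large Square by Unit Squares Using Two Kites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McClenagan and Bui that unit squares can be packed into a square of sidelength $x$ leaving an area of only $O(x^{3/5})$ uncovered.
\end{abstract}

\maketitle

A \emph{packing} of a plane region is a family of unit squares that lie in the region and have disjoint interiors. Its \emph{waste} is the area left uncovered. Write $S(x)$ for a square of sidelength $x$, and $W(x)$ for the least waste of a packing of $S(x)$. The square grid gives $W(x)=O(x)$.

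Erd\H{o}s and Graham \cite{EG} discovered that slightly tilted squares do much better, and proved that $W(x)=O(x^{7/11})$. The bound was lowered to $O(x^{(3-\sqrt3)/2})$ by Montgomery (unpublished, see \cite{CG20}), to $O(x^{(3+\sqrt2)/7}\log x)$ by Chung and Graham \cite{CG09}, and to $O(x^{5/8})$ by Wang, Dong and Li \cite{WDL}. Roth and Vaughan \cite{RV} showed that no exponent below $1/2$ is possible. The exponent $3/5$ was announced by Chung and Graham \cite{CG20}, but their argument contains an error (see \cite{AB}). It was then established independently by McClenagan \cite{M24,M26} and Bui \cite{Bui}. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{thm-main}
As $x\to\infty$, we have
\[W(x)=O(x^{3/5}).\]
\end{theorem}

Both earlier proofs reduce the problem to a thin trapezoid, by a method going back to \cite{EG}, and fill the trapezoid with blocks of interlocking rows and columns. Bui uses one kind of block, whose slope drifts according to a recurrence, and inserts spacers between the blocks. McClenagan alternates two kinds of block, the second restoring the slope changed by the first, and starts two new columns along the wall after each pair. His blocks come from two algorithms with implicitly defined angles. They match only approximately, so the construction has to be corrected at every step.

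We keep the standard reduction, and we take from \cite{M26} both the pattern of rows and columns and the arrangement of blocks in pairs. Our new observation is that the two blocks can be taken to be \emph{kites} which tile a trapezoid \emph{exactly}. One lemma, proved with linear inequalities, packs both kites. We also let this trapezoid determine the tilt used in the reduction, reversing the usual order. All pairs of blocks are then translates of one another, so there is no recurrence and no correction. Finally, we find the waste by subtracting the number of squares from the area, with no inventory of gaps. Bui \cite[Section 3]{Bui} mentions this possibility, but notes that the area of his block appears difficult to compute; for a kite it is immediate.

Section \ref{s-reduction} contains the reduction and Section \ref{s-kite} the lemma on kites. In Section \ref{s-cell} we join two kites into a cell, and in Section \ref{s-proof} we repeat the cell to prove Theorem \ref{thm-main}. The argument uses no result from the literature.

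\subsection*{Notation}
Both $A=O(B)$ and $A\ll B$ mean that $|A|$ is at most an absolute constant times $B$, and $A\asymp B$ means $A\ll B\ll A$. A \emph{stack} of length $k$ is a $1\times k$ rectangle made of $k$ unit squares. We always assume that $x$ is sufficiently large.

\section{Reducing \texorpdfstring{$S(x)$}{S(x)} to Four Trapezoids}\label{s-reduction}

Let $\theta\asymp x^{-2/5}$ be a given angle. We first find a height that suits stacks tilted by $\theta$. Take $\delta\in[1,2)$ with $x+\delta\in\mathbb Z$, let $N$ be the least integer such that $N(1-\cos\theta)\ge\delta+\sin\theta$, and put $h=N-\delta$. Then
\begin{equation}\label{eq-h}
x-h\in\mathbb Z,\qquad h\asymp\theta^{-2},\qquad 0\le h-N\cos\theta-\sin\theta<1-\cos\theta.
\end{equation}
In particular, $h\asymp x^{4/5}$. Fill a square of sidelength $x-h$ in one corner of $S(x)$ without waste. What remains splits into two rectangles, of dimensions $h\times x$ and $h\times(x-h)$.

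View either rectangle with its sides of length $h$ vertical. Cut it, as in Figure \ref{fig-rectangle}, into two congruent right trapezoids separated by parallelograms of base $\sec\theta$ and height $h$, whose slanted sides make the angle $\theta$ with the vertical. Adding a parallelogram narrows each trapezoid by $\frac12\sec\theta<1$. We may therefore arrange that the shorter base $w$ of the trapezoids satisfies
\begin{equation}\label{eq-w}
\cot\theta\le w\le\cot\theta+1.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \k in {0,...,19}{
  \draw[fill=black!12] ({1+.4*\k},0) -- ++(.4,0) -- ++(.6,2.6) -- ++(-.4,0) -- cycle;}
\draw[thick] (0,0) rectangle (10.6,2.6);
\node at (.62,1.3) {$T$};
\node at (9.98,1.3) {$T$};
\node[left] at (0,1.3) {$h$};
\node[below] at (.5,0) {$w$};
\end{tikzpicture}
\caption{Each shaded parallelogram receives one stack of length $N$.}
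\label{fig-rectangle}
\end{figure}

The slanted sides of a parallelogram are at distance $1$, and it contains a rectangle of width $1$ and length $h\sec\theta-\tan\theta$. By \eqref{eq-h} it therefore holds a stack of length $N$, with waste
\[h\sec\theta-N<\tan\theta+\sec\theta-1\ll\theta.\]
There are at most $2x$ parallelograms. Thus we have packed $S(x)$ with waste $O(x\theta)$, apart from four right trapezoids. Each of these has height $h$, shorter base as in \eqref{eq-w}, and legs making the angle $\theta$ with each other. We write $T$ for any one of them.

\section{Packing a Kite}\label{s-kite}

\subsection*{Setup}
A \emph{kite with apex $O$} is a convex quadrilateral $OPMR$ that is symmetric about its diagonal $OM$. Its \emph{side} is the length $|OP|=|OR|$, and its \emph{depth} is the distance from $M$ to either of the lines $OP$ and $OR$. Cutting along $OM$ shows that
\begin{equation}\label{eq-area}
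\text{area}=\text{side}\times\text{depth}.
\end{equation}

\begin{lemma}\label{lem-kite}
Let $n$ be a positive integer. If a kite has angle $\omega$ at its apex, and its side and depth are both at least $n+2|\cot\omega|$, then it holds $n^2$ unit squares.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.68]
\begin{scope}[rotate=16.26]
\foreach \r/\m in {0/5,1/4,2/3,3/2,4/1}{
  \foreach \k in {1,...,\m}{
    \draw[fill=black!8] ({(1.28*\r+.28)/.96+\k-1},\r) rectangle ++(1,1);}}
\end{scope}
\foreach \r/\m in {1/4,2/3,3/2,4/1}{
  \foreach \k in {1,...,\m}{
    \draw[fill=black!28] ({\r-1},{4*\r/3+\k-1}) rectangle ++(1,1);}}
\draw[thick] (0,0) node[left]{$O$} -- (5.36,1.563) node[right]{$P$}
  -- (5.583,7.444) node[right]{$M$} -- (0,5.583) node[left]{$R$} -- cycle;
\end{tikzpicture}
\caption{Lemma \ref{lem-kite} for $n=5$. The rows $H_i$ are light and the columns $V_j$ are dark.}
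\label{fig-kite}
\end{figure}

\begin{proof}
Put $c=\sin\omega$, $s=|\cos\omega|$ and $L=n+2s/c$, and note that $c+s\ge1$. As coordinates of a point we use its signed distances $X$ from the line $OR$ and $Y$ from the line $OP$, both positive inside the kite. The points $(cL,0)$, $(L,L)$ and $(0,cL)$ lie on the segments $OP$, $OM$ and $OR$. Hence the kite contains the convex hull of $O$ and these three points, which is the set
\begin{equation}\label{eq-kite}
X,Y\ge0,\qquad X-(1-c)Y\le cL,\qquad Y-(1-c)X\le cL.
\end{equation}
Place the following stacks (see Figure \ref{fig-kite}).
\begin{itemize}
\item For $0\le i<n$, put a row $H_i$ of length $n-i$ in the strip $i\le Y\le i+1$, and slide it until the minimum of $X$ on it is $i$.
\item For $1\le j<n$, put a column $V_j$ of length $n-j$ in the strip $j-1\le X\le j$, and slide it until the minimum of $Y$ on it is $j$.
\end{itemize}
They contain $\frac12n(n+1)+\frac12n(n-1)=n^2$ squares. Different rows lie in different strips, as do different columns. The stacks $H_i$ and $V_j$ are separated by the line $X=i$ if $j\le i$, and by the line $Y=j$ if $j\ge i+1$. So no two squares overlap.

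It remains to check \eqref{eq-kite}. The range of $X$ on $H_i$ has length $c(n-i)+s\ge1$, and so does the range of $Y$ on $V_i$. Thus, on either of these stacks, both coordinates are nonnegative and lie between $i-1$ and $i+c(n-i)+s$. It follows that
\[X-(1-c)Y\le i+c(n-i)+s-(1-c)(i-1)=cn+s+1-c\le cn+2s=cL,\]
and the same holds with $X$ and $Y$ exchanged.
\end{proof}

\section{Packing a Cell Made of Two Kites}\label{s-cell}

\subsection*{Setup}
We now use Cartesian coordinates. For a large real number $a$, put
\[c=1-\frac1a,\qquad s=\sqrt{1-c^2}\asymp a^{-1/2},\qquad u=(c,s),\qquad v=(0,1).\]
Thus $u$ and $v$ are unit vectors with $u\cdot v=s$. Define the points
\[O=0,\qquad P=au,\qquad R=av,\qquad M=\frac ac(u+v),\qquad O'=\frac{2a}{c}\,v,\qquad P'=2M-P.\]
Since $ac=a-1$, we have
\begin{equation}\label{eq-sides}
\begin{aligned}
P'-M&=\frac{u+av}{c}, &\qquad R-M&=-\frac{au+v}{c},\\
P'-O'&=\frac{a+1}{c}\,u, &\qquad R-O'&=-\frac{a+1}{c}\,v.
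\end{aligned}
\end{equation}
The \emph{cell} is the quadrilateral $Z=OPP'O'$ (see Figure \ref{fig-cell}). It is a trapezoid, because $P-O$ and $P'-O'$ are positive multiples of $u$. The point $M$ is the midpoint of $PP'$, and $R$ lies on $OO'$, so the segment $RM$ cuts $Z$ into two convex quadrilaterals
\[K=OPMR\qquad\text{and}\qquad K'=MP'O'R.\]
By construction, $K$ is a kite with apex $O$. By \eqref{eq-sides} we have $|MP'|=|MR|$ and $|O'P'|=|O'R|$, so $K'$ is a kite with apex $M$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.4]
\draw[thick,fill=black!8] (0,0) -- (4,3) -- (5,10) -- (0,5) -- cycle;
\draw[thick,fill=black!22] (5,10) -- (6,17) -- (0,12.5) -- (0,5) -- cycle;
\draw[dashed] (0,0) -- (5,10) -- (0,12.5);
\node[left] at (0,0) {$O$};
\node[right] at (4,3) {$P$};
\node[right] at (5,10) {$M$};
\node[left] at (0,5) {$R$};
\node[left] at (0,12.5) {$O'$};
\node[right] at (6,17) {$P'$};
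\node at (3.1,4.1) {$K$};
\node at (3.7,13) {$K'$};
\end{tikzpicture}
\hspace{2.5cm}
\begin{tikzpicture}[scale=.16]
\foreach \k in {0,1,2}{
\begin{scope}[shift={({2*\k},{14*\k})}]
\draw[fill=black!8] (0,0) -- (4,3) -- (5,10) -- (0,5) -- cycle;
\draw[fill=black!22] (5,10) -- (6,17) -- (0,12.5) -- (0,5) -- cycle;
\end{scope}}
\draw (2,14) -- (2,46);
\draw (4,28) -- (4,46);
\draw (6,42) -- (6,46);
\draw[thick] (0,46) -- (0,0) -- (4,3) -- (10.143,46);
\end{tikzpicture}
\caption{Left: the cell $Z$ for $a=5$, with the axes of its two kites. Right: translates of $Z$ and vertical half-strips of width $2$ tile the region $\Omega$ of Section \ref{s-proof}.}
\label{fig-cell}
\end{figure}

\subsection*{Estimating the two kites}
The point $M$ has abscissa $a$. Hence $K$ has side $a$ and depth $a$, and its apex angle $\omega$ satisfies $\cos\omega=s$.

For $K'$, put
\[\rho=|u+av|=|au+v|=\sqrt{a^2+2as+1}=a+O(s).\]
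The area of $K'$ is twice that of the triangle $RO'M$, and so equals $a(a+1)/c$. By \eqref{eq-sides} and \eqref{eq-area}, the side and depth of $K'$ are therefore
\[\frac\rho c=a+1+O(s)\qquad\text{and}\qquad\frac{a(a+1)}{\rho}=a+1+O(s),\]
and its apex angle $\omega'$ satisfies
\[|\cos\omega'|=\frac{(u+av)\cdot(au+v)}{\rho^2}=\frac{2a+(a^2+1)s}{\rho^2}\ll s.\]
In particular, $\cot\omega$ and $\cot\omega'$ are $O(a^{-1/2})$.

\subsection*{Choosing \texorpdfstring{$a$}{a}}
The estimates above hold, with absolute constants, for every large real $a$. Fix a sufficiently large absolute constant $C$, and for a large integer $n$ take
\[a=n+Cn^{-1/2}.\]
Then the side and depth of $K$ are at least $n+2|\cot\omega|$, and those of $K'$ are at least $n+1+2|\cot\omega'|$. By Lemma \ref{lem-kite}, $K$ holds $n^2$ unit squares and $K'$ holds $(n+1)^2$. By \eqref{eq-area}, their areas are $n^2+O(\sqrt n)$ and $(n+1)^2+O(\sqrt n)$.

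\subsection*{Summary}
For every large integer $n$, the cell $Z$ has a packing with waste $O(\sqrt n)$. Its left side is vertical, and its right side is given by the vector
\begin{equation}\label{eq-tau}
\tau=P'-P=\Bigl(2,\ \frac{2(a+s)}{c}\Bigr).
\end{equation}

\section{Proof of Theorem \ref{thm-main}}\label{s-proof}

Take the cell $Z$ with $n=\lceil x^{2/5}\rceil$, and let $\theta$ be the angle between $\tau$ and the vertical. By \eqref{eq-tau}, $\cot\theta=(a+s)/c>a$, and $\theta\asymp1/n\asymp x^{-2/5}$. Carry out the construction of Section \ref{s-reduction} with this $\theta$. It remains to pack each of the four trapezoids $T$.

\subsection*{Packing \texorpdfstring{$T$}{T}}
We first pack the unbounded convex region $\Omega$ bounded by the segment $OP$, the ray from $O$ through $O'$, and the ray from $P$ through $P'$. For $j\ge0$, let $\ell_j$ be the line through $P+j\tau$ parallel to $u$. Call the part of $\Omega$ between $\ell_j$ and $\ell_{j+1}$ the $j$th \emph{layer}.

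By \eqref{eq-tau}, the part of the $j$th layer with abscissa at least $2j$ is exactly $Z+j\tau$, which we pack as in Section \ref{s-cell}. The rest of $\Omega$ consists of vertical half-strips, one for each $j\ge1$, lying above $\ell_j$ and between the abscissas $2j-2$ and $2j$ (see Figure \ref{fig-cell}). Two infinite columns of unit squares fill the $j$th half-strip, except for a triangle of area $2s/c\ll1$ at its foot, in the $j$th layer. We have now packed $\Omega$ so that the uncovered area in every layer is $O(\sqrt n)$.

The horizontal section of $\Omega$ through $P$ has length $a-1$, which is less than the shorter base $w$ of $T$ by \eqref{eq-w}. Above this section, $\Omega$ lies between a vertical wall and a wall leaning outwards at the angle $\theta$. So we may identify $T$ with the part of $\Omega$ between two horizontal lines above $P$, at distance $h$ from each other. We pack $T$ by keeping those squares of the packing of $\Omega$ that lie in $T$.

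\subsection*{Estimating the wasted space}
By \eqref{eq-h} and \eqref{eq-w}, $T$ has height $h\ll n^2$ and longer base $w+h\tan\theta\ll n$. Consecutive lines $\ell_j$ are at distance $2a\asymp n$, so $T$ meets $O(n)$ layers. These contribute $O(n^{3/2})$ to the waste. A discarded square that meets the interior of $T$ must cross one of the two horizontal lines, and so lies within $\sqrt2$ of that line. Discarding these squares therefore adds only $O(n)$. Thus $T$ is packed with waste $O(n^{3/2})$.

Adding the waste $O(x\theta)$ from Section \ref{s-reduction}, we conclude that
\[W(x)\ll\frac xn+n^{3/2}\ll x^{3/5}.\]
This proves Theorem \ref{thm-main}. \qed

\end{document}
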